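# μ-entropy and μK-semistability: short proofs via fixed points and algebraic cuts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inoue proved that a vector maximizing the μ-entropy makes a polarized scheme μK-semistable, and that on a klt variety this criterion can be used without knowing the vector. His proof of the second statement passes through an extension of the μ-entropy to a space $\mathcal E^{\exp}$ of non-archimedean psh metrics. We give a short algebraic proof of both statements which uses no non-archimedean geometry. We then derive the extension theorem and the non-archimedean form of the criterion from one elementary operation, the cut of a test configuration. As a by-product, the two topologies which Inoue put on $\mathcal E^{\exp}$ coincide.

## 1. Main results

This article reproves the main theorem of [Ino3] and its non-archimedean counterpart. It has three parts. Section 2 proves the criterion for μK-semistability and is independent of the rest. Section 3 studies cuts of test configurations. Section 4 applies them to the non-archimedean μ-entropy. No result of [Ino3] is used.

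We work over $\mathbb C$ and fix $\lambda\in\mathbb R$. A *polarized scheme* $(X,L)$ is a projective scheme of pure dimension $n$ with an ample $\mathbb Q$-line bundle. We put $V=(L^n)/n!$, $R_m=H^0(X,mL)$ and $R=\bigoplus R_m$, where $m$ is always sufficiently divisible. A *proper vector* is an element $\xi$ of the real Lie algebra $\mathfrak t=\mathrm{Hom}(\mathbb G_m,T)\otimes\mathbb R$ of a torus $T$ acting on $(X,L)$.

Test configurations $\varpi:(\mathcal X,\mathcal L)\to\mathbb A^1$ are relatively ample but need not be normal. We write $(\bar{\mathcal X},\bar{\mathcal L})$ for the compactification over $\mathbb P^1$ and $\eta$ for the generator of the $\mathbb G_m$-action.

### 1.1. Characteristic μ-entropy and μK-semistability

For an equivariant Chow class $\alpha$, let $(\alpha.e^L;\xi)=\sum_k(\alpha.L^k;\xi)/k!$ be the equivariant intersection evaluated at $\xi$. Define $\kappa_X$ by writing the equivariant Todd class as $[X]-\kappa_X/2+\cdots$. For normal $X$ we have $\kappa_X=K_X$. Put
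$$u_X(\xi)=\big((e^L;\xi),\ (\kappa_X.e^L;\xi),\ (L.e^L;\xi)\big),\qquad H(a,b,c)=\frac{2\pi b+\lambda c}{a}-\lambda\log a .$$
The *characteristic μ-entropy* is $\mu^\lambda_{\rm ch}(X,L;\xi)=H(u_X(\xi))$. It does not depend on the linearization of $L$.

For a $T$-equivariant test configuration, define $\bar u$ like $u_X$, with $\bar{\mathcal X}$, $\bar{\mathcal L}$ and $\kappa_{\bar{\mathcal X}/\mathbb P^1}=\kappa_{\bar{\mathcal X}}-\varpi^*K_{\mathbb P^1}$ in place of $X$, $L$ and $\kappa_X$. The *μ-Futaki invariant* of [Ino2] is
$$\mathrm{Fut}^\lambda_\xi(\mathcal X,\mathcal L)=dH_{u_X(\xi)}\big(\bar u(\xi)\big).$$
We call $(X,L)$ *$\mu^\lambda_\xi$K-semistable* if this is non-negative for all test configurations equivariant under the torus generated by $\xi$.

A multiplicative $\mathbb R$-filtration $\mathcal F$ of $R$ is *finitely generated* if it is generated by its restriction to some $R_d$. Its *central fibre* is $\operatorname{Proj}\operatorname{gr}_{\mathcal F}R$, on which the $\mathbb R$-grading defines a proper vector. Let $\mu^\lambda_{\rm ch}(\mathcal F)$ be the entropy of this vector. There are two basic examples.

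- Test configurations are the finitely generated $\mathbb Z$-filtrations. Rescaling by $\rho\in\mathbb Q_{\ge0}$ gives a filtration denoted $(\mathcal X,\mathcal L;\rho)$, with central fibre $(\mathcal X_0;\rho\eta)$.
- A proper vector $\xi$ filters $R$ by weights, with central fibre $(X;\xi)$.

The main theorem is the following.

**Theorem 1.1** (Summary of section 2; [Ino3, Theorem 1.1]). *Let $(X,L)$ be a polarized scheme satisfying one of these conditions.*

1. *Some proper vector $\xi$ satisfies $\mu^\lambda_{\rm ch}(X,L;\xi)\ge\mu^\lambda_{\rm ch}(\mathcal X,\mathcal L;\rho)$ for all $(\mathcal X,\mathcal L;\rho)$.*
2. *$X$ is a klt variety, and for each $(\mathcal X,\mathcal L;\rho)$ this inequality holds for some proper vector $\xi$.*

*Then $\mu^\lambda_{\rm ch}$ has the same supremum over proper vectors, over test configurations and over finitely generated filtrations. This supremum is attained by a proper vector, and $(X,L)$ is $\mu^\lambda_\xi$K-semistable for every $\xi$ attaining it.*

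**Theorem 1.2** (Summary of section 2.2; [Ino3, Theorem 1.2]). *For any polarized scheme, $\mu^\lambda_{\rm ch}$ has the same supremum over test configurations and over finitely generated filtrations. If $\mathcal F$ attains it, then the central fibre of $\mathcal F$ is $\mu^\lambda$K-semistable with respect to the induced vector.*

### 1.2. Non-archimedean μ-entropy on $\mathcal E^{\exp}$

Now let $X$ be a normal variety, as in the non-archimedean part of [Ino3], and let $X^{\rm NA}$ be its Berkovich space. We write $\mathcal H$ for the set of functions $\varphi_{(\mathcal X,\mathcal L)}$ on $X^{\rm NA}$ defined by test configurations. We write $\mathcal E^1$ for the psh functions of finite energy, with the strong topology [BJ1]. Put $\varphi_{;\rho}(v)=\rho\varphi(\rho^{-1}v)$ and $\varphi_{(\mathcal X,\mathcal L;\rho)}=(\varphi_{(\mathcal X,\mathcal L)})_{;\rho}$.

Let $(\mathcal X,\mathcal L)$ be normal, with $\mathcal X_0=\sum b_DD$. Each component $D$ has a valuation $v_D=b_D^{-1}\mathrm{ord}_D|_{\mathbb C(X)}$ and a Duistermaat–Heckman measure $\mathrm{DH}_D$. We put $\mathrm{DH}_{\varphi_{(\mathcal X,\mathcal L)}}=\sum b_D\mathrm{DH}_D$. For $\varphi=\varphi_{(\mathcal X,\mathcal L;\rho)}\in\mathcal H$ and a $\mathbb Q$-line bundle $M$ on $X$, define
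$$\mathsf m_\varphi=\sum_D b_D\Big(\int e^{-\rho t}\,\mathrm{DH}_D\Big)\delta_{\rho v_D},\qquad E^M_{\exp}(\varphi)=-(M.e^L)+\rho\,(M.e^{\bar{\mathcal L}};\rho\eta).\tag{1.1}$$
Intersections with $M$ are taken on a model dominating $\bar{\mathcal X}$ and $X\times\mathbb P^1$. The measure $\mathsf m_\varphi$ is the moment measure $\int e^{-t}\mathcal D_\varphi$ of [Ino3]. Put also
$$Z_\rho(\varphi)=\int e^{-\rho t}\,\mathrm{DH}_\varphi,\qquad N(\varphi)=\int(n-t)e^{-t}\,\mathrm{DH}_\varphi .$$
If $X$ is klt, with log discrepancy $A_X$, the *non-archimedean μ-entropy* is
$$\mu^\lambda_{\rm NA}(\varphi)=H\Big(Z_1(\varphi),\ -\int A_X\,d\mathsf m_\varphi-E^{K_X}_{\exp}(\varphi),\ N(\varphi)\Big).\tag{1.2}$$

For a general psh function set $Z_\rho(\varphi)=\sup\{Z_1(\psi)\mid\varphi_{;\rho}\le\psi\in\mathcal H\}$. This is $-E_{\exp}(\varphi_{;\rho})$ in [Ino3]. The space $\mathcal E^{\exp}$ consists of those $\varphi$ with $Z_\rho(\varphi)<\infty$ for all $\rho>0$. It lies in $\mathcal E^1$, because $-t\le e^{-t}$. It carries the *$E_{\exp}$-topology*, the coarsest refinement of the strong topology making every $Z_\rho$ continuous.

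**Theorem 1.3** (Summary of section 4.1; [Ino3, Theorem 1.9]).

1. *The map $\varphi\mapsto\mathsf m_\varphi$ extends uniquely to a weakly continuous map from $\mathcal E^{\exp}$ to positive Radon measures on $X^{\rm NA}$. The integral $\int\psi\,d\mathsf m_\varphi$ is finite and jointly continuous on $\mathcal E^{\exp}\times\mathcal E^1$ and on $\mathcal E^{\exp}\times C^0(X^{\rm NA})$.*
2. *The functionals $E^M_{\exp}$ and $N$ extend continuously to $\mathcal E^{\exp}$.*
3. *If $X$ is klt, then $\mu^\lambda_{\rm NA}+2\pi Z_1^{-1}\int A_X\,d\mathsf m_\varphi$ extends continuously to $\mathcal E^{\exp}$, and (1.2) defines an upper semi-continuous extension of $\mu^\lambda_{\rm NA}$.*

The factor $Z_1^{-1}$ in (3), which (1.2) dictates, is omitted in the printed statement of [Ino3].

A proper vector defines the function $\varphi_\xi=m^{-1}\max_j\{\log|s_j|+\langle\chi_j,\xi\rangle\}$, where $(s_j)$ is an eigenbasis of $R_m$ with weights $\chi_j$.

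**Theorem 1.4** (Summary of section 4.2; [Ino3, Theorem 1.10]). *Let $X$ be klt. Suppose that each $\varphi\in\mathcal H$ satisfies $\mu^\lambda_{\rm NA}(\varphi)\le\mu^\lambda_{\rm NA}(\varphi_\xi)$ for some proper vector $\xi$. Then $(X,L)$ is $\mu^\lambda$K-semistable for a proper vector whose non-archimedean μ-entropy dominates that of all proper vectors and all $\varphi\in\mathcal H$.*

**Theorem 1.5** (Summary of section 4.3; cf. [Ino3, Theorem 1.8]). *The $E_{\exp}$-topology is defined by a metric $d_{\exp}$, bi-Lipschitz equivalent to the one in [Ino3]. Decreasing nets with pointwise limit in $\mathcal E^{\exp}$ converge for $d_{\exp}$. The metric is complete if the continuity of envelopes holds, for instance if $X$ is smooth.*

In particular the $E_{\exp}$-topology is not strictly weaker than the metric topology, which answers a question in [Ino3, section 4.2.4].

### 1.3. Relation to other works

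To our knowledge, [Ino3] contains the only earlier proofs in this generality. The toric case is treated by convex analysis in [Ino4].

The heart of Theorem 1.1 (2) is the properness of $\mu^\lambda_{\rm ch}$ on $\mathfrak t$. For smooth $X$ this was shown by differential geometry in [Ino1]. For klt $X$ it is obtained in [Ino3] only after moment measures and their energy estimates have been developed. Here it follows from the positivity of one linear form on line bundles.

The variational formula (Lemma 2.1) and its proof are Inoue's. Perturbing a degeneration by a test configuration of its central fibre is also a known idea [Der, HL, Ino3]. We carry it out with two textbook facts on initial ideals, in place of polyhedral configurations and Hilbert schemes.

The identities of Proposition 3.3, and the idea of applying dominated convergence to them, are due to [Ino3]. Our proof of the identities uses the cut of Lerman [Ler], in the algebraic form of Edidin–Graham [EG1]. We then take them as the *definition* of the extension. This removes three constructions: the primary decomposition of filtrations, Duistermaat–Heckman measures of general psh functions (see also [Xia]), and moment measures for general weights. We do not reprove these auxiliary results, nor the comparisons with other functionals in [Ino3].

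Theorem 1.5 uses the classical description of the exponential Orlicz norm by $L^p$-norms. The continuity of envelopes for unibranch varieties is the subject of the recent preprint [FHX], which we do not use.

## 2. Characteristic μ-entropy and μK-semistability

### 2.1. Variational formula

We first fix signs. For an invariant subscheme $W\subset X$ of pure dimension $k$, put
$$\mathrm{DH}_{W,\xi}=\lim_{m\to\infty}m^{-k}\sum_\chi\dim H^0(W,mL)_\chi\ \delta_{\langle\chi,\xi\rangle/m}.$$
The equivariant Riemann–Roch theorem [EG2] gives $(W.L^{k+j};\xi)/(k+j)!=\int(-t)^j/j!\ \mathrm{DH}_{W,\xi}$. Hence
$$(W.e^L;\xi)=\int e^{-t}\,\mathrm{DH}_{W,\xi}>0,\qquad(L.e^L;\xi)=\int(n-t)e^{-t}\,\mathrm{DH}_{X,\xi}.\tag{2.1}$$
Invariant subvarieties generate the equivariant Chow group over the ring of polynomials on $\mathfrak t$ [Bri, Theorem 2.1]. So every $(\alpha.e^L;\xi)$ is real analytic in $\xi$.

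If $s$ is a rational eigensection of weight $\chi$ of a linearized line bundle $M$, then as equivariant classes
$$\operatorname{div}s=c_1(M)+\chi.\tag{2.2}$$

**Lemma 2.1.** *For a $T$-equivariant test configuration and $\xi\in\mathfrak t$,*
$$\mu^\lambda_{\rm ch}(\mathcal X_0,\mathcal L;\xi+\rho\eta)=\mu^\lambda_{\rm ch}(X,L;\xi)-\rho\,\mathrm{Fut}^\lambda_\xi(\mathcal X,\mathcal L)+O(\rho^2).$$

*Proof.* The function $\varpi$ has $\eta$-weight $-1$ and divisor $\mathcal X_0-\mathcal X_\infty$. By (2.2), every equivariant class $\alpha$ on $\bar{\mathcal X}$ satisfies, at $\zeta=\xi+\rho\eta$,
$$(\alpha|_{\mathcal X_0}.e^{\bar{\mathcal L}};\zeta)=(\alpha|_{\mathcal X_\infty}.e^{\bar{\mathcal L}};\zeta)-\rho\,(\alpha.e^{\bar{\mathcal L}};\zeta).\tag{2.3}$$
The Todd class of an invariant Cartier divisor is the restriction of the ambient Todd class divided by that of the normal bundle [EG2, Theorem 3.1 (d)]. So $\kappa_{\bar{\mathcal X}/\mathbb P^1}$ restricts to $\kappa_{\mathcal X_0}$ and to $\kappa_{\mathcal X_\infty}$. Since $\mathbb G_m$ acts trivially on $(\mathcal X_\infty,\bar{\mathcal L})=(X,L)$, we get
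$$u_{\mathcal X_0}(\xi+\rho\eta)=u_X(\xi)-\rho\,\bar u(\xi+\rho\eta).\tag{2.4}$$
Now apply $H$ and the chain rule. ∎

### 2.2. Filtrations via initial ideals

Let $d$ be sufficiently divisible. A basis of $R_d$ presents $R^{(d)}=\bigoplus_kR_{kd}$ as $S/I$, where $S=\mathbb C[x_1,\dots,x_r]$. For $w\in\mathbb R^r$, give $x_i$ the weight $w_i$ and let $\mathcal F_w$ be the induced filtration of $S/I$. Its associated graded ring is $S/\mathrm{in}_wI$, where $\mathrm{in}_w$ takes the terms of lowest weight. The induced vector acts diagonally with weights $w$.

Every finitely generated filtration equals some $\mathcal F_w$, provided $d$ is sufficiently divisible and the basis is adapted to the filtration. For rational $w$, the filtration $\mathcal F_w$ is of the form $(\mathcal X,\mathcal L;\rho)$. We use two facts on a homogeneous ideal $I$ [Stu, Propositions 2.3 and 1.13].

- **(G1)** The set $\{w'\mid\mathrm{in}_{w'}I=\mathrm{in}_wI\}$ is a relatively open rational polyhedral cone.
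- **(G2)** For any $w,w'$ and all small $\rho>0$, we have $\mathrm{in}_{w'}(\mathrm{in}_wI)=\mathrm{in}_{w+\rho w'}I$.

*Proof of Theorem 1.2.* On a cone as in (G1) the central fibre is constant, and the span of the cone is the Lie algebra of a torus acting on it. So $\mu^\lambda_{\rm ch}(\mathcal F_{w'})$ is continuous on the cone. Rational points are dense there, which proves the first claim.

Suppose $\mathcal F$ attains the supremum. Let $(X',L';\xi)$ be its central fibre and $T$ the torus generated by $\xi$. A $T$-equivariant test configuration $(\mathcal X,\mathcal L)$ of $X'$ corresponds to a $T$-invariant finitely generated $\mathbb Z$-filtration $\mathcal G$ of $\operatorname{gr}_{\mathcal F}R$.

Take $d$ such that both filtrations are generated in degree $d$. Choose a $T$-eigenbasis of $\operatorname{gr}_{\mathcal F}R_d$ adapted to $\mathcal G$, and lift it to a basis of $R_d$ adapted to $\mathcal F$. Let $w$ and $w'$ be its weights for $\mathcal F$ and $\mathcal G$. Then
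$$\mathcal X_0=\operatorname{Proj}S/\mathrm{in}_{w'}(\mathrm{in}_wI),$$
and $\xi+\rho\eta$ acts on it with weights $w+\rho w'$. By (G2), for small $\rho>0$,
$$\mu^\lambda_{\rm ch}(\mathcal X_0,\mathcal L;\xi+\rho\eta)=\mu^\lambda_{\rm ch}(\mathcal F_{w+\rho w'})\le\mu^\lambda_{\rm ch}(\mathcal F)=\mu^\lambda_{\rm ch}(X',L';\xi).$$
Lemma 2.1 gives $\mathrm{Fut}^\lambda_\xi(\mathcal X,\mathcal L)\ge0$. ∎

### 2.3. Properness for proper vectors

Let $X$ be klt, let $T$ act on $(X,L)$, and let $\beta:Y\to X$ be an equivariant projective log resolution. Choose one point $y$ in each connected component of $Y^T$.

By complete reducibility on an invariant affine neighbourhood, there are local coordinates $z_1,\dots,z_n$ at $y$ which are $T$-eigenfunctions and include equations of all exceptional prime divisors through $y$. Let $\alpha_i$ be the weight of $z_i$, and let $A_i>0$ be the log discrepancy of $\{z_i=0\}$ over $X$. Put
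$$\sigma_y=\{\xi\in\mathfrak t\mid\langle\alpha_i,\xi\rangle\ge0\text{ for all }i\}.$$

These finitely many closed rational cones cover $\mathfrak t$. Indeed, an integral $\xi$ outside finitely many hyperplanes has fixed locus $Y^T$. The open Białynicki-Birula cell [BB] then provides a fixed component along which all cotangent weights are non-negative. The positive multiples of such $\xi$ are dense in $\mathfrak t$.

**Proposition 2.2.** *If $T$ acts faithfully on $X$, there are $\delta,C>0$ such that*
$$\mu^\lambda_{\rm ch}(X,L;\xi)\le-\delta|\xi|+C\log(2+|\xi|)\qquad\text{for all }\xi\in\mathfrak t .$$

*Proof.* We may fix $y$ and assume $\xi\in\sigma_y$. For a linearized $\mathbb Q$-line bundle $M$ on $X$, let $w_\xi(M)$ be the $\xi$-weight of its fibre at $\beta(y)$. Consider the linear form
$$p_\xi(M)=\frac{(M.e^L;\xi)}{(e^L;\xi)}+w_\xi(M).$$
With $Z(\xi)=e^{w_\xi(L)}(e^L;\xi)$, the definition of the entropy reads
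$$\mu^\lambda_{\rm ch}(X,L;\xi)=-2\pi w_\xi(K_X)+2\pi p_\xi(K_X)+\lambda p_\xi(L)-\lambda\log Z(\xi).\tag{2.5}$$

*The two middle terms are bounded.* If $M$ is ample, some multiple $kM$ has an eigensection $s$ which does not vanish at $\beta(y)$. Its $\xi$-weight is $kw_\xi(M)$. By (2.2) and (2.1),
$$k\,(e^L;\xi)\,p_\xi(M)=(\operatorname{div}s.e^L;\xi)\ge0 .$$
So $p_\xi\ge0$ on ample bundles.

An eigensection of $mL$, divided by one which does not vanish at $\beta(y)$, is a power series in the $z_i$. Since $\xi\in\sigma_y$, all $\xi$-weights of $R_m$ are therefore at least $mw_\xi(L)$. Hence $t\ge w_\xi(L)$ on the support of $\mathrm{DH}_{X,\xi}$, and
$$0\le p_\xi(L)=n-\frac{\int(t-w_\xi(L))e^{-t}\,\mathrm{DH}_{X,\xi}}{\int e^{-t}\,\mathrm{DH}_{X,\xi}}\le n.\tag{2.6}$$
Fix $c$ such that $cL\pm K_X$ are both ample. Then $|p_\xi(K_X)|\le c\,p_\xi(L)\le cn$.

*The last term is logarithmic.* We have $Z(r\xi)=\int e^{-r(t-w_\xi(L))}\,\mathrm{DH}_{X,\xi}\le V$. By (2.6),
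$$r\frac{d}{dr}\log Z(r\xi)=p_{r\xi}(L)-n\ge-n .$$
So $Z(\xi)\ge|\xi|^{-n}Z(\xi/|\xi|)$ for $|\xi|\ge1$. As $Z$ is continuous and positive, $|\log Z(\xi)|\le C\log(2+|\xi|)$.

*The first term decreases linearly.* For $k$ sufficiently divisible, $k\beta^*K_X$ is generated at $y$ by $\prod z_i^{k(A_i-1)}(dz_1\wedge\dots\wedge dz_n)^{\otimes k}$. Hence
$$w_\xi(K_X)=\sum_iA_i\langle\alpha_i,\xi\rangle=\sum_iA_i|\langle\alpha_i,\xi\rangle| .$$
A subtorus annihilated by all $\alpha_i$ acts trivially on $\widehat{\mathcal O}_{Y,y}$, hence on $X$. So the $\alpha_i$ span $\mathfrak t^\vee$. Since every $A_i$ is positive, the last sum is a norm on $\mathfrak t$. Together with (2.5) this proves the claim. ∎

*Proof of Theorem 1.1.* Assume (2). Let $T$ be a maximal torus of the linear algebraic group of automorphisms of $X$ preserving $L$, and linearize $L$. The image in $\operatorname{Aut}(X)$ of any torus acting on $(X,L)$ is conjugate to a subtorus of $T$. The entropy is unchanged by conjugation and by a change of linearization. So by Proposition 2.2, some $\xi\in\mathfrak t$ maximizes it among all proper vectors. This $\xi$ satisfies (1).

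Assume (1). Proper vectors define finitely generated filtrations, so the first claim of Theorem 1.2 shows that the three suprema agree and are attained at $\xi$. The filtration of any maximizing vector has central fibre $X$, so the second claim gives the semistability. ∎

## 3. Tomography via algebraic cuts

From now on $X$ is a normal variety.

### 3.1. Non-archimedean pluripotential theory

We list the facts we use. Measures are normalized so that $\mathrm{MA}(\varphi)$ and $\mathrm{DH}_\varphi$ have mass $V$.

**(P1)** [BHJ, BJ1] The set $\mathcal H$ is in bijection with normal test configurations, and its order corresponds to inclusion of their filtrations. It is stable under maxima and rational translations, and it spans a dense subspace of $C^0(X^{\rm NA})$. Normalization does not change $\varphi_{(\mathcal X,\mathcal L)}$, and a base change of degree $d$ replaces $\varphi$ by $\varphi_{;d}$. For $\varphi\in\mathcal H$, the measure $\mathrm{DH}_\varphi$ is supported in $(-\infty,\sup\varphi]$, and one defines
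$$\mathrm{MA}(\varphi)=\sum_Db_D\frac{(D.\mathcal L^n)}{n!}\delta_{v_D},\qquad E(\varphi)=\frac{(\bar{\mathcal L}^{n+1})}{(n+1)!}=\int t\,\mathrm{DH}_\varphi,\qquad E^M(\varphi)=\frac{(M.\bar{\mathcal L}^n)}{n!}.$$

**(P2)** [BJ1], [BJ2, Theorems A and B] For $\varphi,\varphi'\in\mathcal H$, take a basis of $R_m$ adapted to both filtrations, with weights $\ell_j$ and $\ell_j'$. The measures $m^{-n}\sum_j\delta_{(\ell_j-\ell'_j)/m}$ converge to a compactly supported measure $\mathrm{DH}_{\varphi,\varphi'}$, and $\mathrm{DH}_{\varphi,0}=\mathrm{DH}_\varphi$. Each $d_p(\varphi,\varphi')=(\int|t|^p\,\mathrm{DH}_{\varphi,\varphi'})^{1/p}$ is a metric on $\mathcal H$.

The metric $d_1$ extends to $\mathcal E^1$ and defines the strong topology. It is complete under the continuity of envelopes, and it equals $E(\varphi)-E(\varphi')$ when $\varphi\ge\varphi'$. Every $\varphi\in\mathcal E^1$ is the limit of a decreasing sequence in $\mathcal H$. Decreasing nets of bounded energy converge strongly.

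**(P3)** [BJ1, sections 7 and 12] The quantities $\sup\varphi=\varphi(v_{\rm triv})$, $E(\varphi)$, $E^M(\varphi)$ and $\int\psi\,\mathrm{MA}(\varphi)$ are finite continuous functions of $(\varphi,\psi)\in\mathcal E^1\times\mathcal E^1$. Passing to $\varphi_{;\rho}$ multiplies $E$ and $E^M$ by $\rho$, and pushes $\mathrm{MA}$ forward by $v\mapsto\rho v$. Put $J(\psi)=V\sup\psi-E(\psi)$. For $\varphi\le0$,
$$|E^M(\varphi)|\le C_M|E(\varphi)|,\qquad0\le\int(\sup\psi-\psi)\,\mathrm{MA}(\varphi)\le C_n\big(|E(\varphi)|+|E(\varphi)|^{1/2}J(\psi)^{1/2}\big).\tag{3.1}$$
The first bound is the monotonicity of the energy pairing: $0\ge E^M(\varphi)\ge c(n+1)E(\varphi)$ if $M$ and $cL-M$ are nef. The second is the usual bound $C_nJ(\varphi)^{1/2}\max\{J(\varphi),J(\psi)\}^{1/2}$, combined with $J(\varphi)\le|E(\varphi)|$.

**(P4)** [JM], [BJ3, Appendix A] If $X$ is klt, $A_X$ has a greatest lower semi-continuous extension $X^{\rm NA}\to[0,\infty]$. In the notation of section 2.3, the monomial valuation with $v(z_i)=a_i$ has $A_X(v)=\sum A_ia_i$.

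### 3.2. The cut of a test configuration

**Lemma 3.1.** *Let $\varphi\in\mathcal H$ be given by a normal test configuration $(\mathcal X,\mathcal L)$ with filtration $\mathcal F$. Truncate $\mathcal F$ by replacing $\mathcal F^\ell$ with $0$ for $\ell>0$. The result is the filtration of a normal test configuration, whose function we denote by $\varphi\wedge0$. For some constants $c$ and $c_D$,*
$$\mathrm{MA}(\varphi\wedge0)=\sum_Db_Dc_D\,\delta_{v_D}+c\,\delta_{v_{\rm triv}},\qquad\mathrm{DH}_D\big((-\infty,0)\big)\le c_D\le\mathrm{DH}_D\big((-\infty,0]\big).$$

*Proof.* The section ring $\mathcal R=\bigoplus_{m,\ell}\varpi^{-\ell}\mathcal F^\ell R_m$ of $\mathcal X$ is a finitely generated normal domain, graded by degree $m$ and weight $\ell$. The Rees algebra of the truncation is its part $\mathcal R'$ of weight $\le0$. This is the ring of invariants of $\mathcal R[z]$, where $z$ has weight $1$. So $\mathcal R'$ is finitely generated and normal, and $\mathcal X'=\operatorname{Proj}\mathcal R'$ is a normal test configuration.

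If $f\in\mathcal R$ is homogeneous of positive degree and negative weight, then $\mathcal R'_f=\mathcal R_f$. Hence $\mathcal X$ and $\mathcal X'$ share the open set $U=\bigcup_f\{f\ne0\}$. It contains $X\times\mathbb G_m$, because $\varpi$ has weight $-1$. There are three kinds of components to consider.

- A component $D\subset\mathcal X_0$ meeting $U$ corresponds to a component $D'\subset\mathcal X'_0$ with the same multiplicity and valuation. The homogeneous coordinate ring of $D'$ is the part of weight $\le0$ of that of $D$. So $c_D=(D'.\mathcal L'^n)/n!$ satisfies the stated bounds.
- If $D\subset\mathcal X_0$ misses $U$, its coordinate ring has no negative weights, and we take $c_D=0$.
- If $D'\subset\mathcal X'_0$ misses $U$, its coordinate ring has only weight $0$, so $\mathbb G_m$ acts trivially on $D'$. Let $g\in\mathbb C(X)^\times$ and $k=\mathrm{ord}_{D'}g$. Then $g^{b_{D'}}\varpi^{-k}$ restricts to a non-zero rational function of weight $k$ on $D'$. So $k=0$, which means $v_{D'}=v_{\rm triv}$. ∎

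**Lemma 3.2.** *The map $\varphi\mapsto\varphi\wedge0$ extends to an increasing $1$-Lipschitz self-map of $(\mathcal E^1,d_1)$. Moreover $\varphi\wedge0$ is the largest element of $\mathcal E^1$ below $\min\{\varphi,0\}$.*

*Proof.* Truncation replaces the weights $\ell_j$ of an adapted basis by $\min\{\ell_j,0\}$. So on $\mathcal H$ the map is increasing and $1$-Lipschitz, and
$$\varphi\wedge0\le\min\{\varphi,0\},\qquad d_1(\varphi\wedge0,\varphi)\le V\max\{\sup\varphi,0\}.$$
If $\varphi_j\in\mathcal H$ decreases to $\varphi\in\mathcal E^1$, then $\varphi_j\wedge0$ decreases and has bounded energy, so it converges strongly. This gives the Lipschitz extension, and the two inequalities persist. So does monotonicity: if $\varphi\le\varphi'$ and $\varphi'_j\searrow\varphi'$, then $\max\{\varphi_j,\varphi_j'\}\searrow\varphi'$. Finally, $\psi\le\min\{\varphi,0\}$ implies $\psi=\psi\wedge0\le\varphi\wedge0$. ∎

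For $\varphi\in\mathcal E^1$ and $\tau\in\mathbb R$, put
$$\varphi^\tau=(\varphi-\tau)\wedge0,\qquad h_\varphi(\tau)=-E(\varphi^\tau)=d_1(\varphi^\tau,0).$$
By Lemma 3.2, $\varphi^\tau$ is continuous in $(\varphi,\tau)$, and $h_\varphi(\tau)$ is increasing in $\tau$ and decreasing in $\varphi$. The same lemma gives
$$(\varphi_{;\rho})^{\rho\tau}=(\varphi^\tau)_{;\rho},\qquad0\le h_\varphi(\tau)\le d_1(\varphi,0)+V|\tau|.\tag{3.2}$$

### 3.3. Tomographic expressions

**Proposition 3.3.** *Let $\varphi\in\mathcal H$. Let $g(t)$ be a polynomial times $e^{-at}$ with $a>0$, and let $f\in C^0(X^{\rm NA})$ vanish at $v_{\rm triv}$. Then*
$$\int g\,\mathrm{DH}_\varphi=\int_{\mathbb R}h_\varphi(\tau)g''(\tau)\,d\tau,\tag{3.3}$$
$$E^M_{\exp}(\varphi)=\int_{\mathbb R}E^M(\varphi^\tau)e^{-\tau}d\tau,\tag{3.4}$$
$$\int f\,d\mathsf m_\varphi=\int_{\mathbb R}\Big(\int f\,\mathrm{MA}(\varphi^\tau)\Big)e^{-\tau}d\tau.\tag{3.5}$$
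*In particular (1.1) does not depend on the representative $(\mathcal X,\mathcal L;\rho)$ of $\varphi$.*

*Proof.* Let $\varphi=\varphi_{(\mathcal X,\mathcal L)}$ with $\mathcal X$ normal. We compute the three integrands for rational $\tau$ and pass to real $\tau$ by continuity.

The filtration of $\varphi^\tau$ is obtained by shifting and truncating. So $h_\varphi(\tau)=\int(\tau-t)_+\mathrm{DH}_\varphi$, and (3.3) follows from $g(t)=\int(\tau-t)_+g''(\tau)d\tau$.

Next, apply Lemma 3.1 to $\varphi-\tau$. Whenever $\tau$ is not an atom of $\mathrm{DH}_\varphi$, we get
$$\int f\,\mathrm{MA}(\varphi^\tau)=\sum_Db_Df(v_D)\,\mathrm{DH}_D\big((-\infty,\tau)\big).\tag{3.6}$$

For (3.4) we may assume by linearity that $M$ is very ample. For $\varphi$, and for each $\varphi^\tau$ with $\tau\in\mathbb Q$, choose a normal model dominating both its test configuration and $X\times\mathbb A^1$. Their central fibres have countably many components in total. A very general $W\in|M|$ contains the image in $X$ of none of them. On each model the pull-back of $W$ is then the closure of $W\times\mathbb G_m$. By the projection formula, intersecting with $M$ amounts to restricting to the induced test configuration of $(W,L|_W)$.

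The filtration of this induced test configuration is the image filtration under $R_m\to H^0(W,mL)$. Taking images commutes with shifting and truncating. Let $\nu$ be the Duistermaat–Heckman measure of the test configuration of $W$ induced by $\mathcal X$. The one induced by $\varphi^\tau$ then has measure $\min\{t-\tau,0\}_*\nu$. Applying (2.1) and (2.3) to these test configurations, we obtain
$$E^M_{\exp}(\varphi_{(\mathcal X,\mathcal L;\rho)})=-\int e^{-\rho t}\,\nu,\qquad E^M(\varphi^\tau)=-\int(\tau-t)_+\,\nu.\tag{3.7}$$
The second identity uses only the term of (2.3) of first order in $\rho$.

Finally, by (3.2) and (P3), the right-hand sides of (3.4) and (3.5) for $\varphi_{;\rho}$ are
$$\rho^2\int E^M(\varphi^\tau)e^{-\rho\tau}d\tau\qquad\text{and}\qquad\rho\int\Big(\int f(\rho v)\,\mathrm{MA}(\varphi^\tau)\Big)e^{-\rho\tau}d\tau .$$
Insert (3.7) and (3.6), and use $\rho^2\int(\tau-t)_+e^{-\rho\tau}d\tau=e^{-\rho t}=\rho\int_t^\infty e^{-\rho\tau}d\tau$. The results are the quantities in (1.1). ∎

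## 4. Non-archimedean μ-entropy on $\mathcal E^{\exp}$

### 4.1. Continuous extension

We first note that for all $\varphi\in\mathcal E^1$,
$$Z_\rho(\varphi)=\rho^2\int_{\mathbb R}h_\varphi(\tau)e^{-\rho\tau}d\tau.\tag{4.1}$$
By (3.2) it suffices to treat $\rho=1$. The right-hand side equals $Z_1$ on $\mathcal H$ by (3.3). It is decreasing in $\varphi$, and it is continuous along decreasing sequences by monotone convergence. So it is the supremum defining $Z_1$. It follows also that $\mathcal H$ is dense in $\mathcal E^{\exp}$.

*Proof of Theorem 1.3.* Since $h_\varphi$ is increasing, (4.1) gives
$$Z_3(\varphi)\ge9h_\varphi(\tau)\int_\tau^\infty e^{-3s}ds=3e^{-3\tau}h_\varphi(\tau).$$
Use this for $\tau\le0$ and (3.2) for $\tau\ge0$. On the set $\Omega_B=\{\varphi\in\mathcal E^{\exp}\mid d_1(\varphi,0)<B,\ Z_3(\varphi)<B\}$ we get
$$\big(h_\varphi(\tau)+h_\varphi(\tau)^{1/2}\big)e^{-\tau}\le C_Be^{-|\tau|/2}.\tag{4.2}$$

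For $\varphi\in\mathcal E^{\exp}$, define $N(\varphi)$ by (3.3) with $g=(n-t)e^{-t}$, and define $E^M_{\exp}(\varphi)$ by (3.4). For $\psi\in\mathcal E^1$, put
$$\Lambda(\varphi,\psi)=Z_1(\varphi)\sup\psi+\int_{\mathbb R}\Big(\int(\psi-\sup\psi)\,\mathrm{MA}(\varphi^\tau)\Big)e^{-\tau}d\tau .$$
All the integrands are strongly continuous in $(\varphi,\psi)$. By (3.1) and (4.2), they have a common integrable bound when $\varphi\in\Omega_B$ and $J(\psi)$ is bounded. The strong topology is metrizable, so dominated convergence shows that $Z_1$, $N$, $E^M_{\exp}$ and $\Lambda$ are strongly continuous for $\varphi\in\Omega_B$. The sets $\Omega_B$ form an open cover of $\mathcal E^{\exp}$ in the $E_{\exp}$-topology. Hence these functionals are continuous, which proves (2).

By (3.5), $\Lambda(\varphi,\psi)=\int\psi\,d\mathsf m_\varphi$ for $\varphi,\psi\in\mathcal H$. Let $\varphi_j\in\mathcal H$ decrease to $\varphi\in\mathcal E^{\exp}$. The positive measures $\mathsf m_{\varphi_j}$ have bounded mass $Z_1(\varphi_j)$, and they converge on the dense subspace of $C^0(X^{\rm NA})$ spanned by $\mathcal H$. So they converge weakly to a Radon measure $\mathsf m_\varphi$ of mass $Z_1(\varphi)$, characterized by
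$$\int\psi\,d\mathsf m_\varphi=\Lambda(\varphi,\psi)\qquad\text{for }\psi\in\mathcal H .$$
By monotone convergence this holds for all $\psi\in\mathcal E^1$. Joint continuity on $\mathcal E^{\exp}\times\mathcal E^1$ is therefore that of $\Lambda$. Joint continuity on $\mathcal E^{\exp}\times C^0$ follows by uniform approximation, since the mass is continuous. This proves (1).

Finally, $\int A_X\,d\mathsf m_\varphi$ is the supremum of $\int f\,d\mathsf m_\varphi$ over continuous $f\le A_X$, so it is lower semi-continuous in $\varphi$. The other terms of (1.2) are continuous and $Z_1>0$. This proves (3). ∎

### 4.2. Maximizing non-archimedean μ-entropy

In this subsection $X$ is klt.

**Lemma 4.1.** *For a test configuration and $\rho\in\mathbb Q_{>0}$, we have $\mu^\lambda_{\rm ch}(\mathcal X,\mathcal L;\rho)\le\mu^\lambda_{\rm NA}(\varphi_{(\mathcal X,\mathcal L;\rho)})$. Equality holds if $\mathcal X$ is normal and $\mathcal X_0$ is reduced.*

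*Proof.* We follow the usual comparison of the Donaldson–Futaki and Mabuchi invariants [BHJ], as [Ino3] does. Put $\varphi=\varphi_{(\mathcal X,\mathcal L;\rho)}$.

Suppose first that $\mathcal X$ is normal and $\mathcal X_0$ is reduced. Let $\mathcal Y$ be a normal model dominating $\bar{\mathcal X}$ and $X\times\mathbb P^1$. By [BHJ, Proposition 4.11],
$$K_{\mathcal Y/\mathbb P^1}+\mathcal Y_0^{\rm red}-\mathcal Y_0=K_X+\sum_{D\subset\mathcal Y_0}b_DA_X(v_D)\,D .$$
This is an identity of invariant cycles when the canonical divisors are represented by invariant rational forms, so it holds equivariantly. The left-hand side pushes forward to $K_{\bar{\mathcal X}/\mathbb P^1}$, and contracted components contribute nothing. Now (2.4) and (2.1) give
$$(\kappa_{\mathcal X_0}.e^{\mathcal L};\rho\eta)=-E^{K_X}_{\exp}(\varphi)-\int A_X\,d\mathsf m_\varphi .$$
The other two entries of $u_{\mathcal X_0}(\rho\eta)$ are $Z_1(\varphi)$ and $N(\varphi)$. This proves the equality.

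A general test configuration reaches this case after a base change of sufficiently divisible degree $d$, followed by normalization. If $\rho$ is replaced by $\rho/d$, the base change alters neither $\varphi$ nor the central fibre with its vector.

For the normalization $q$, the sheaf $q_*\mathcal O/\mathcal O$ is supported on the central fibre. Let $Q\ge0$ be its invariant $n$-cycle. Todd classes commute with proper push-forward [EG2, Theorem 3.1 (b)], so $q_*\kappa=\kappa-2Q$. By (2.4), normalization adds $2\rho(Q.e^{\mathcal L};\rho\eta)\ge0$ to the middle entry of $u_{\mathcal X_0}(\rho\eta)$ and leaves the others unchanged. So it does not decrease $\mu^\lambda_{\rm ch}$. ∎

**Lemma 4.2.** *For every proper vector, $\mu^\lambda_{\rm NA}(\varphi_\xi)=\mu^\lambda_{\rm ch}(X,L;\xi)$.*

*Proof.* For rational $\xi$, apply Lemma 4.1 to a product configuration. It remains to show that $\mu^\lambda_{\rm NA}(\varphi_\xi)$ is continuous on each cone $\sigma_y$ of section 2.3.

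The map $\xi\mapsto\varphi_\xi$ is continuous for the sup norm. It is thus continuous for the $E_{\exp}$-topology, since $Z_\rho$ is monotone and $Z_\rho(\varphi+c)=e^{-\rho c}Z_\rho(\varphi)$.

For $\xi\in\sigma_y$, let $v_\xi$ be the monomial valuation with $v_\xi(z_i)=\langle\alpha_i,\xi\rangle$. It assigns to a function regular at $y$ the lowest $\xi$-weight in its Taylor series. For rational $\xi$ this is the valuation of the product configuration, so
$$\mathsf m_{\varphi_\xi}=Z_1(\varphi_\xi)\,\delta_{v_\xi}.$$
Both sides are weakly continuous in $\xi$, so this holds on all of $\sigma_y$. By (P4), $A_X(v_\xi)$ is linear on $\sigma_y$. Theorem 1.3 (3) now gives the continuity. ∎

*Proof of Theorem 1.4.* By the two lemmas, the hypothesis implies condition (2) of Theorem 1.1. (For $\rho=0$, take $\xi=0$.) So $(X,L)$ is $\mu^\lambda_\xi$K-semistable for a vector $\xi$ which maximizes $\mu^\lambda_{\rm ch}(X,L;\xi)=\mu^\lambda_{\rm NA}(\varphi_\xi)$. By hypothesis, this maximum also dominates $\mu^\lambda_{\rm NA}$ on $\mathcal H$. ∎

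### 4.3. A metric structure on $\mathcal E^{\exp}$

*Proof of Theorem 1.5.* On $\mathcal H$ put $d_{\exp}=\sup_{p\in\mathbb Z_{>0}}d_p/p$. This is a metric with $d_{\exp}\ge d_1$. We have
$$\int e^{\rho|t|}\,\mathrm{DH}_{\varphi,\varphi'}=V+\sum_{p\ge1}\frac{(\rho\,d_p(\varphi,\varphi'))^p}{p!},\qquad Z_\rho(\varphi)\le\int e^{\rho|t|}\,\mathrm{DH}_\varphi\le Z_\rho(\varphi)+Ve^{\rho\sup\varphi}.\tag{4.3}$$
The distance used in [Ino3] is $\inf\{b>0\mid\int(e^{|t|/b}-1)\mathrm{DH}_{\varphi,\varphi'}\le1\}$. Since $(p/e)^p\le p!\le p^p$, it lies between $d_{\exp}$ and $2e\,d_{\exp}$. We claim two properties.

**(A)** For all $\varepsilon,B>0$ there is $\delta>0$ with the following property. If $\sup$ and $Z_{1/\varepsilon}$ are less than $B$ at both $\varphi$ and $\varphi'$, and $d_1(\varphi,\varphi')<\delta$, then $d_{\exp}(\varphi,\varphi')\le4\varepsilon$.

**(B)** If $d_{\exp}(\varphi,\varphi')<1/(4e\rho)$, then $Z_\rho(\varphi)\le1+Z_{2\rho}(\varphi')+Ve^{2\rho\sup\varphi'}$.

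For (A), (4.3) gives $d_p(\varphi,0),\,d_p(\varphi',0)\le p\varepsilon C^{1/p}$ with $C=B+Ve^{B/\varepsilon}$. So $d_p(\varphi,\varphi')\le4p\varepsilon$ once $C^{1/p}\le2$. The finitely many remaining $p$ are handled by the Cauchy–Schwarz inequality $d_p^p\le d_1^{1/2}d_{2p-1}^{\,p-1/2}$. For (B), insert $d_p(\varphi,0)^p\le(2d_p(\varphi,\varphi'))^p+(2d_p(\varphi',0))^p$ into (4.3).

By (A), sequences in $\mathcal H$ decreasing to a given $\varphi\in\mathcal E^{\exp}$ are Cauchy, and any two of them are equivalent. Passing to the limit along such sequences extends $d_{\exp}$ to a metric on $\mathcal E^{\exp}$, for which $d_{\exp}\ge d_1$, (A) and (B) still hold. The metric of [Ino3] is extended by the same limits, so the bi-Lipschitz bounds also persist.

By (A), every $d_{\exp}$-ball is an $E_{\exp}$-neighbourhood of its centre, and decreasing nets with limit in $\mathcal E^{\exp}$ converge for $d_{\exp}$. Conversely, by (B), each $Z_{3\rho}$ is locally bounded for $d_{\exp}$. The dominated convergence argument of section 4.1, rescaled by $\rho$, then shows that $Z_\rho$ is $d_{\exp}$-continuous. So the two topologies agree.

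Finally, assume the continuity of envelopes. A $d_{\exp}$-Cauchy sequence has a $d_1$-limit $\varphi\in\mathcal E^1$ by (P2). Each $Z_\rho$ is bounded along the sequence by (B). Fatou's lemma in (4.1) gives $\varphi\in\mathcal E^{\exp}$, and (A) gives convergence for $d_{\exp}$. ∎
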